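\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\rr}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[First eigenvalue of drifted Laplacian]{An elementary proof of the rigidity of the first eigenvalue of the drifted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g,e^{-f}dv)$ be a complete smooth metric measure space with $\ric_f\ge\frac a2g$, $a>0$. Cheng and Zhou proved that the first nonzero eigenvalue of $\Delta_f$ equals $\frac a2$ with multiplicity $k$ exactly when $M$ is the product of a $k$-dimensional Gaussian space and a space whose first nonzero eigenvalue exceeds $\frac a2$. We give a short proof of this theorem, including the discreteness of the spectrum. The curvature enters through two applications of the Bochner formula, one to the distance function and one to an eigenfunction. No logarithmic Sobolev inequality, a priori integrability of the Hessian, eigenfunction expansion or induction is needed.
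\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Lichnerowicz \cite{L} and Obata \cite{O}, the round sphere is the unique minimizer of the first nonzero eigenvalue of the Laplacian among closed manifolds of a given dimension with a given positive lower bound on the Ricci curvature. For manifolds with a weight, the role of the sphere passes to Gaussian space, and noncompact manifolds have to be admitted.

A complete smooth metric measure space $(M^n,g,e^{-f}dv)$ consists of a complete connected Riemannian manifold without boundary and a measure with smooth density $e^{-f}$. Its Bakry-\'Emery Ricci curvature and its drifted Laplacian are
\[
\ric_f=\ric+\nabla^2f,\qquad \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle .
\]
The counterpart of the Lichnerowicz estimate comes from the work of Bakry-\'Emery \cite{BE}, Morgan \cite{M} and Hein-Naber \cite{HN}.

\begin{theorem}[Bakry-\'Emery, Morgan, Hein-Naber]\label{th-gap}
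Suppose that $(M^n,g,e^{-f}dv)$ is complete and $\ric_f\ge\frac a2g$ with $a>0$. Then $M$ has finite weighted volume, $\Delta_f$ has discrete spectrum, and its first nonzero eigenvalue $\lambda_1(\Delta_f)$ is at least $\frac a2$.
\end{theorem}

\begin{example}
On $\rr^k$ with $f=\frac a4|t|^2$ one has $\ric_f=\frac a2g_{can}$ and $\Delta_ft_i=-\frac a2t_i$ for $i=1,\dots,k$. So the bound is attained.
\end{example}

Cheng and Zhou \cite[Theorem 2]{CZ} showed that this example accounts for every case of equality.

\begin{theorem}[Cheng-Zhou]\label{th-main}
Suppose that $(M^n,g,e^{-f}dv)$ is complete and $\ric_f\ge\frac a2g$ with $a>0$, and let $k\ge1$. Then $\lambda_1(\Delta_f)=\frac a2$ with multiplicity $k$ if and only if the following hold:
\begin{itemize}
\item $k\le n$, and $M$ is isometric to a Riemannian product $\Sigma^{n-k}\times\rr^k$ with $\Sigma$ complete; in particular $M$ is noncompact;
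\item under this isometry, $f(x,t)=f(x,0)+\frac a4|t|^2$;
\item with the weight $f(\cdot,0)$, the factor $\Sigma$ satisfies $\ric_f^\Sigma\ge\frac a2g_\Sigma$ and $\lambda_1(\Delta_f^\Sigma)>\frac a2$.
\end{itemize}
\end{theorem}

When $k=n$, $\Sigma$ is a point and we set $\lambda_1(\Delta_f^\Sigma)=\infty$.

In this paper we give a short proof of Theorem \ref{th-main}. Theorem \ref{th-gap}, which is needed for the strict inequality on $\Sigma$, is proved along the way. We keep the guiding idea of \cite{CZ}, that the Bochner formula forces an extremal eigenfunction to have parallel gradient. The three steps that take up the work there are replaced as follows.
\begin{itemize}
\item In \cite{CZ}, discreteness is derived from Morgan's volume bound, the Bakry-\'Emery logarithmic Sobolev inequality and a uniform integrability argument. Here one integration along minimizing geodesics gives both finite volume and discreteness (Lemma \ref{lem-moment} and Proposition \ref{prop-discrete}).
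\item In \cite{CZ}, a first cut-off estimate shows that $\nabla^2u$ is square-integrable, and a second one justifies integrating the Bochner formula over $M$. Here we complete a square and read off $\nabla^2u=0$ directly (Lemma \ref{lem-hess}).
\item In \cite{CZ}, lines are split off by induction, and the multiplicity is followed by computing the spectrum of a product with Hermite polynomials. Here Lemma \ref{lem-hess}, applied on the product, identifies the one eigenspace that matters. The resulting formula \eqref{eq-sum} serves for both implications.
\end{itemize}

Several later works contain proofs of the splitting. Gigli-Ketterer-Kuwada-Ohta \cite{GKKO} and Han \cite{H} treat $\mathrm{RCD}(K,\infty)$ spaces. In \cite{GKKO} the Bochner inequality is tested against the constant $1$, but this rests on the second order calculus of such spaces; discreteness is taken from \cite{GMS}, and the general multiplicity is reached by iteration. For weights on $\rr^n$ there are proofs by De Philippis-Figalli \cite{DF} and Chafa\"i-Fathi \cite{CF}. For shrinking Ricci solitons, Xu-Zhang \cite[Proposition 3.2]{XZ} use a two-stage cut-off argument like that of \cite{CZ}. Closest to our geometric step is the splitting theorem of Colding-Minicozzi \cite{CM} for the modified Ricci flow, proved under the assumption that the integrations by parts are justified. They split off $\rr^k$ at once from $k$ orthonormal parallel gradients, and we do the same.

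We would like to stress that our tools are classical; the contribution is the shorter route. The bound on $\Delta_fr$ in Lemma \ref{lem-moment} is the mean curvature comparison of Wei-Wylie \cite{WW}. That growth of the Laplacian of the distance function excludes essential spectrum is a known principle (cf.\ \cite{K}, \cite{W}). On shrinking solitons, inequalities like \eqref{ine-moment}, with the potential in place of $r^2$, are an established way to obtain compactness (see \cite[Section 3.1]{LYZ} and its references). The square in Lemma \ref{lem-hess} is that of the IMS localization formula (cf.\ \cite{S}), used in the manner of Yau's $L^2$ Liouville theorem \cite{Y}. None of these results is assumed below.

The paper has two further sections. Section \ref{sec-discrete} fixes the notation and establishes discreteness, and Section \ref{sec-rigid} contains the proofs of Theorems \ref{th-gap} and \ref{th-main}.

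\section{Second moment inequality and discreteness of spectrum}\label{sec-discrete}

From now on $\kappa=\frac a2$, and $(M^n,g,e^{-f}dv)$ is complete with $n\ge1$ and $\ric_f\ge\kappa g$. Write $d\mu=e^{-f}dv$. Fix $p\in M$, and let $r=d(p,\cdot)$ and $B_R=\{r<R\}$.

We recall the standard setting (cf.\ \cite{G}). The space $H^1$ of functions $u\in L^2=L^2(M,\mu)$ with $|\nabla u|\in L^2$ has the norm $\|u\|_{H^1}^2=\int_M(u^2+|\nabla u|^2)d\mu$. By completeness, $C_0^\infty(M)$ is dense in it. The self-adjoint operator $-\Delta_f$ is the one associated with the form $\int_M|\nabla u|^2d\mu$ on $H^1$. Its eigenfunctions are the nonzero smooth $u\in H^1$ with $\Delta_fu=-\lambda u$, and its spectrum is discrete if the inclusion $H^1\subset L^2$ is compact. For smooth $u$, the weighted Bochner formula reads
\begin{equation}\label{eq-bochner}
\tfrac12\Delta_f|\nabla u|^2=|\nabla^2u|^2+\langle\nabla u,\nabla\Delta_fu\rangle+\ric_f(\nabla u,\nabla u).
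\end{equation}

\begin{lemma}\label{lem-moment}
There is a constant $C>0$ such that, for all $u\in C^\infty(M)$ and all $R>0$,
\begin{equation}\label{ine-moment}
\int_{B_R}r^2u^2\,d\mu\le C\int_{B_R}(u^2+|\nabla u|^2)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The cut locus of $p$ has measure zero. Away from it, in geodesic polar coordinates, $d\mu=J(r,\theta)\,dr\,d\theta$ for $0<r<c(\theta)$, where $c(\theta)\le\infty$ is the distance to the cut point in the direction $\theta$. On this region $r$ is smooth and $h:=\Delta_fr=J'/J$, where the prime denotes $\partial_r$. Since $|\nabla r|=1$, formula \eqref{eq-bochner} for $r$ gives $h'\le-\kappa$.

Fix $\varepsilon>0$ smaller than the injectivity radius at $p$. For $r\le\varepsilon$, the function $1+rh=\frac12\Delta_fr^2$ is bounded. For $r\ge\varepsilon$, we have $h\le\max_\theta h(\varepsilon,\theta)-\kappa(r-\varepsilon)$. Hence $1+rh\le A-\frac\kappa2r^2$ on the whole region, for some constant $A>0$. Using also $2ruu'\le\frac\kappa4r^2u^2+\frac4\kappa|\nabla u|^2$, we get
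\[
(ru^2J)'=\big[(1+rh)u^2+2ruu'\big]J\le\Big[Au^2+\frac4\kappa|\nabla u|^2-\frac\kappa4r^2u^2\Big]J .
\]
The function $ru^2J$ is nonnegative and tends to $0$ as $r\to0$. So for $T<\min\{R,c(\theta)\}$,
\[
\frac\kappa4\int_0^Tr^2u^2J\,dr\le\int_0^T\Big[Au^2+\frac4\kappa|\nabla u|^2\Big]J\,dr .
\]
Let $T$ increase to $\min\{R,c(\theta)\}$ and integrate in $\theta$.
\end{proof}

\begin{prop}\label{prop-discrete}
The measure $\mu$ is finite and the inclusion $H^1\subset L^2$ is compact.
\end{prop}

\begin{proof}
With $u=1$, \eqref{ine-moment} gives $s^2\mu(B_R\setminus B_s)\le C\mu(B_R)$. Taking $s^2=2C$, we find $\mu(B_R)\le2\mu(B_s)$ for every $R$. Thus $\mu(M)<\infty$.

Letting $R\to\infty$ in \eqref{ine-moment} and using the density of $C_0^\infty(M)$, we obtain
\[
\int_{M\setminus B_s}u^2\,d\mu\le\frac C{s^2}\|u\|_{H^1}^2,\qquad u\in H^1,\ s>0 .
\]
By Rellich's theorem, a bounded sequence in $H^1$ has a subsequence that converges in $L^2$ on every ball. Its tails are uniformly small by the last inequality, so it converges in $L^2$.
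\end{proof}

Consequently the spectrum of $-\Delta_f$ is a sequence of eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty$, and the eigenspace of $\lambda_0$ consists of the constants.

\section{Rigidity of first nonzero eigenvalue}\label{sec-rigid}

\begin{lemma}\label{lem-hess}
Let $u$ be a nonconstant eigenfunction with eigenvalue $\lambda\le\kappa$. Then $\lambda=\kappa$ and $\nabla^2u=0$.
\end{lemma}

\begin{proof}
Put $X=\nabla u$. By \eqref{eq-bochner}, $|\nabla X|^2+(\kappa-\lambda)|X|^2\le\frac12\Delta_f|X|^2$. Multiply by $\phi^2$, where $\phi$ is Lipschitz with compact support, and integrate by parts:
\[
\int_M\Big[\phi^2|\nabla X|^2+\phi\langle\nabla\phi,\nabla|X|^2\rangle+(\kappa-\lambda)\phi^2|X|^2\Big]d\mu\le0 .
\]
The first two terms add up to $|\nabla(\phi X)|^2-|\nabla\phi|^2|X|^2$. Therefore
\[
\int_M\Big[|\nabla(\phi X)|^2+(\kappa-\lambda)\phi^2|X|^2\Big]d\mu\le\int_M|\nabla\phi|^2|X|^2\,d\mu .
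\]
Choose $\phi=\min\{1,(2-r/R)_+\}$. Both terms on the left are nonnegative and $\phi=1$ on $B_R$, so
\[
\int_{B_R}\Big[|\nabla^2u|^2+(\kappa-\lambda)|\nabla u|^2\Big]d\mu\le\frac1{R^2}\int_M|\nabla u|^2\,d\mu .
\]
Letting $R\to\infty$, we see that both terms on the left vanish identically.
\end{proof}

\noindent{\it Proof of Theorem \ref{th-gap}.} Combine Proposition \ref{prop-discrete} and Lemma \ref{lem-hess}. \qed

\medskip

\noindent{\it Proof of Theorem \ref{th-main}.} Let
\[
E(M)=\{u\in H^1\cap C^\infty(M):\Delta_fu=-\kappa u\}.
\]
By Theorem \ref{th-gap}, $\lambda_1(\Delta_f)=\kappa$ with multiplicity $k$ if and only if $\dim E(M)=k$, and $\lambda_1(\Delta_f)>\kappa$ if and only if $E(M)=0$. By Lemma \ref{lem-hess}, every element of $E(M)$ has parallel gradient.

First consider the case that
\begin{equation}\label{eq-product}
M=\Sigma\times\rr^k,\qquad f(x,t)=f(x,0)+\frac\kappa2|t|^2 .
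\end{equation}
Then $\Sigma$ is complete and connected, and
\[
\ric_f=\ric_f^\Sigma\oplus\kappa g_{can},\qquad \Delta_f=\Delta_f^\Sigma+\sum_{i=1}^k(\partial_{t_i}^2-\kappa t_i\partial_{t_i}).
\]
In particular $\ric_f^\Sigma\ge\kappa g_\Sigma$, so Theorem \ref{th-gap} applies to $\Sigma$ (if $\Sigma$ is a point, simply $E(\Sigma)=0$). The measure $\mu$ is the product of a finite measure on $\Sigma$ and a Gaussian measure. Hence $t_i\in E(M)$, and the elements of $E(M)$ independent of $t$ are exactly those of $E(\Sigma)$. For any $u\in E(M)$, the derivative $b_i=\partial_{t_i}u=\langle\nabla u,\nabla t_i\rangle$ is constant, because both gradients are parallel. So $u-\sum_ib_it_i$ is independent of $t$, and we conclude that
\begin{equation}\label{eq-sum}
E(M)=E(\Sigma)\oplus\operatorname{span}\{t_1,\dots,t_k\}.
\end{equation}
Thus, under \eqref{eq-product}, $\dim E(M)=k$ if and only if $\lambda_1(\Delta_f^\Sigma)>\kappa$.

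It only remains to show that $\dim E(M)=k$ implies \eqref{eq-product}. For $u,w\in E(M)$, the function $\langle\nabla u,\nabla w\rangle$ is constant. It defines an inner product on $E(M)$, which contains no nonzero constant. Choose an orthonormal basis $u_1,\dots,u_k$, and put $U=(u_1,\dots,u_k)$. The fields $X_i=\nabla u_i$ are parallel and pointwise orthonormal, so $k\le n$. Being parallel, they are complete commuting Killing fields. Their flows therefore form an isometric action $\psi_t$ of $\rr^k$ that preserves each $X_i$, and $X_iu_j=\delta_{ij}$ gives $U\circ\psi_t=U+t$.

Hence $\Sigma=U^{-1}(0)$ is a nonempty submanifold of dimension $n-k$ with normal frame $X_1,\dots,X_k$. The map
\[
\Phi:\Sigma\times\rr^k\to M,\qquad\Phi(x,t)=\psi_t(x),
\]
has the smooth inverse $q\mapsto(\psi_{-U(q)}(q),U(q))$. It is an isometry, since
\[
d\Phi_{(x,t)}(v,\tau)=d\psi_t\Big(v+\sum_i\tau_iX_i(x)\Big).
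\]
Under $\Phi$ we have $u_i=t_i$ and $X_i=\partial_{t_i}$. Finally, $\Delta u_i=0$ gives
\[
\partial_{t_i}f=\langle\nabla f,\nabla u_i\rangle=-\Delta_fu_i=\kappa t_i .
\]
Integrating in $t$ yields \eqref{eq-product}, and the theorem follows. \qed

\begin{remark}
Nothing changes if eigenfunctions are only required to lie in $L^2$. Indeed, a smooth solution $u\in L^2$ of $\Delta_fu=-\lambda u$ satisfies
\[
\int_M|\nabla(\phi u)|^2d\mu=\int_M(\lambda\phi^2+|\nabla\phi|^2)u^2\,d\mu,
\]
and the cut-off functions of Lemma \ref{lem-hess} show that $u\in H^1$.
\end{remark}

As in \cite{CZ}, Theorem \ref{th-main} has the following immediate consequence.

\begin{cor}
If $M$ is closed and $\ric_f\ge\frac a2g$ with $a>0$, then $\lambda_1(\Delta_f)>\frac a2$.
\end{cor}

\end{document}
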